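\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bracket}[1]{\langle #1 \rangle}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Schwartz}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Su}{\nabla^{\mathrm{sym}}u}
\DeclareMathOperator{\dv}{div}

\title{Bounds on mixing by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'eger proved that a logarithmic Sobolev energy of a passive scalar grows at a rate controlled by the $L^p$ norm of the velocity gradient, for every $p>1$. We give a short proof of this theorem from first principles. It uses no singular integrals, maximal functions or interpolation theorems, and it gives the constant $\pi p/(p-1)$ in every dimension.
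\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be an incompressible velocity field on $\Rd$, and let $\theta$ be a real-valued scalar carried by its flow:
\begin{equation}\label{eq:transport}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad \dv u=0,\qquad \theta(0,\cdot)=\theta_0 .
\end{equation}
How quickly can $\theta$ develop small scales? Bressan~\cite{bressan} conjectured that the mixing scale decays at most exponentially in $\int_0^t\norm{\nabla u}_1\,dt'$. This has recently been disproved by Bou-Rabee and Cooperman~\cite{bc}. With $\norm{\nabla u}_p$ in place of $\norm{\nabla u}_1$ and $p>1$, the exponential bound is a theorem of Crippa and De Lellis~\cite{cdl}; see~\cite{ikx,seis} for negative Sobolev norms.

L\'eger~\cite{leger} derived bounds of this kind from a single differential inequality for the functional
\[
\calV(f)=\int_{\Rd}\log\abs{\xi}\,\abs{\hat f(\xi)}^2\,d\xi .
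\]
His proof identifies the time derivative of $\calV(\theta)$ with a singular integral form of Christ--Journ\'e type, and then applies a deep theorem of Seeger, Smart and Street~\cite{sss}. Later arguments for this and related estimates need less harmonic analysis~\cite{hsss,ms,bcdj}. The simplest that we know, and the closest to ours, is due to Bru\'e, Colombo, De Philippis and Johansson~\cite{bcdj}. They reduce the problem, through a commutator identity and Hilbert's inequality, to the $L^q$ boundedness of the heat square function. That bound they take from Calder\'on--Zygmund theory.

We give a proof that quotes no estimate from harmonic analysis. It rests on two computations.
\begin{itemize}
\item If the scalar is smoothed with the resolvent, $w_s=(1-s\Delta)^{-1}\theta$, then
\[
\frac{d}{dt}\calV(\theta)=-\int_0^\infty\!\!\int_{\Rd}\nabla w_s\cdot(\nabla u)\nabla w_s\,dx\,ds .
\]
The velocity gradient thus appears as a pointwise factor, paired with a square.
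\item The square function bound that remains follows from one monotone quantity for the heat equation, for all the required exponents at once.
\end{itemize}
The result is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} compares the argument with earlier ones, gives the sources of its ideas, and records some consequences.

\section{Statement of main result}\label{sec:statement}

We write $\hat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,dx$, and use $\norm{\cdot}_q$ and $\bracket{\cdot,\cdot}$ for the $L^q(\Rd)$ norm and the $L^2(\Rd)$ inner product. Matrices are measured in the operator norm. The strain $\Su=\frac12(\nabla u+\nabla u^{T})$ satisfies $\abs{\Su}\le\abs{\nabla u}$.

As in~\cite{leger}, we work with smooth, rapidly decaying solutions. Specifically, $\theta_0$ belongs to the Schwartz class $\Schwartz$, and $u$ is smooth, with each spatial derivative of positive order bounded on bounded time intervals. These assumptions are only qualitative, and they are relaxed in Section~\ref{sec:rough}. They make $\theta(t)=\theta(t,\cdot)$ a $C^1$ curve in $\Schwartz$. Since the flow preserves volume, $\norm{\theta(t)}_q=\norm{\theta_0}_q$ for $1\le q\le\infty$.

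\begin{theorem}\label{thm:main}
Let $1<p\le\infty$ and $1/p+1/p'=1$. In any dimension, the solution of~\eqref{eq:transport} has the following properties.
\begin{enumerate}[label={\alph*)}]
\item At every time $t$,
\[
\Big|\frac{d}{dt}\calV\big(\theta(t)\big)\Big|
\le \pi p'\,\norm{\theta_0}_{2p'}^2\,\norm{\Su(t)}_p
\le \pi p'\,\norm{\theta_0}_\infty\norm{\theta_0}_{p'}\,\norm{\nabla u(t)}_p .
\]
\item If $\sup_t\norm{\nabla u(t)}_p<\infty$, the growth of $\calV\big(\theta(t)\big)$ is at most linear in~$t$.
\item For all $t\ge0$,
\[
\calV\big(\theta(t)\big)-\calV(\theta_0)\le \pi p'\,\norm{\theta_0}_\infty\norm{\theta_0}_{p'}\int_0^t\norm{\nabla u(t')}_p\,dt' .
\]
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{leger} (Theorem~1 there), with the unspecified constant $C(d,p)$ replaced by $\pi p'$. The supplementary result of that paper, on the weight $(\log\abs{\xi})^2$, is not considered here.

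\section{Proofs}\label{sec:proofs}

We begin with the formula for the time derivative. For $s>0$ let $J_s=(1-s\Delta)^{-1}$. This is the Fourier multiplier with symbol $(1+4\pi^2s\abs{\xi}^2)^{-1}$, and it maps $\Schwartz$ to itself.

\begin{lemma}\label{lem:identity}
Fix $t$ and set $w_s=J_s\theta(t)$. Then
\[
\frac{d}{dt}\calV\big(\theta(t)\big)=-\int_0^\infty\!\!\int_{\Rd}\nabla w_s\cdot(\Su)\nabla w_s\,dx\,ds .
\]
\end{lemma}

\begin{proof}
For $a>0$ we have
\[
\log a=\int_0^\infty\Big(\frac1{1+s}-\frac1{1+sa}\Big)\frac{ds}{s},
\]
and the integrand does not change sign. Take $a=4\pi^2\abs{\xi}^2$. By the theorems of Fubini and Plancherel, for real $f,g\in\Schwartz$,
\[
2\int\log(2\pi\abs{\xi})\,\hat f\,\overline{\hat g}\,d\xi
=\int_0^\infty\Big(\frac{\bracket{f,g}}{1+s}-\bracket{J_sf,g}\Big)\frac{ds}{s}.
\]
Choose $f=\theta$ and $g=\partial_t\theta=-u\cdot\nabla\theta$. Then $\bracket{f,g}=0$, so this reads
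\[
\frac{d}{dt}\calV(\theta)=\int_0^\infty\bracket{w_s,u\cdot\nabla\theta}\,\frac{ds}{s}.
\]
Now substitute $\theta=w-s\Delta w$, where $w=w_s$, and integrate by parts twice:
\begin{align*}
\bracket{w,u\cdot\nabla\theta}
&=-\int (w-s\Delta w)\,u\cdot\nabla w\,dx\\
&=-s\int\nabla w\cdot(\Su)\nabla w\,dx-\frac12\int u\cdot\nabla\big(w^2+s\abs{\nabla w}^2\big)\,dx .
\end{align*}
The last integral vanishes because $\dv u=0$.
\end{proof}

The other ingredient concerns the heat equation alone.

\begin{lemma}\label{lem:square}
For real $f\in\Schwartz$, set
\[
F_\tau=e^{\tau\Delta}f,\qquad A_\tau(x)=\int_\tau^\infty\abs{\nabla F_\sigma(x)}^2\,d\sigma .
\]
Then $\norm{A_0}_r\le r\,\norm{f}_{2r}^2$ for $1\le r<\infty$.
\end{lemma}

\begin{proof}
The energy identity gives $\int_0^\infty\norm{\nabla\partial^\alpha F_\sigma}_2^2\,d\sigma=\frac12\norm{\partial^\alpha f}_2^2$ for each multi-index $\alpha$. Hence the integral defining $A_\tau$ converges in every $W^{k,1}$, and therefore in every $W^{k,\infty}$. In these spaces $A_\tau$ is $C^1$ in $\tau$ and tends to $0$ as $\tau\to\infty$. This justifies the computations below.

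We have $(\Delta-\partial_\sigma)\abs{\nabla F_\sigma}^2=2\sum_{i,j}(\partial_i\partial_jF_\sigma)^2\ge0$. Integrating over $\sigma\in(\tau,\infty)$ gives
\begin{equation}\label{eq:sub}
\Delta A_\tau+\abs{\nabla F_\tau}^2\ge0 .
\end{equation}
Let $\Phi$ be smooth, increasing and convex on $[0,\infty)$, with $\Phi(0)=0$, and define
\[
M(\tau)=\int\Big(\Phi'(A_\tau)\,F_\tau^2-\Phi(A_\tau)\Big)\,dx .
\]
We differentiate, using $\partial_\tau F=\Delta F$ and $\partial_\tau A=-\abs{\nabla F}^2$. Then we integrate by parts and complete the square:
\begin{align*}
M'&=\int\Big(-\Phi''(A)F^2\abs{\nabla F}^2+2\Phi'(A)F\Delta F+\Phi'(A)\abs{\nabla F}^2\Big)\,dx\\
&=-\int\Phi''(A)\big(F^2\abs{\nabla F}^2+2F\nabla F\cdot\nabla A\big)\,dx-\int\Phi'(A)\abs{\nabla F}^2\,dx\\
&=-\int\Phi''(A)\,\abs{F\nabla F+\nabla A}^2\,dx-\int\Phi'(A)\big(\Delta A+\abs{\nabla F}^2\big)\,dx .
\end{align*}
The last line uses $\int\Phi''(A)\abs{\nabla A}^2\,dx=-\int\Phi'(A)\Delta A\,dx$. By~\eqref{eq:sub}, $M'\le0$. As $\tau\to\infty$, both $\norm{F_\tau}_2$ and $\norm{A_\tau}_1$ tend to $0$ while $A_\tau$ stays bounded, so $M(\tau)\to0$. Therefore $M(0)\ge0$, that is,
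\begin{equation}\label{eq:convex}
\int\Phi(A_0)\,dx\le\int\Phi'(A_0)\,f^2\,dx .
\end{equation}
Take $\Phi(a)=(a+\eps)^r-\eps^r\ge a^r$ and let $\eps\downarrow0$. With H\"older's inequality we obtain
\[
\norm{A_0}_r^r\le r\int A_0^{r-1}f^2\,dx\le r\,\norm{A_0}_r^{r-1}\norm{f}_{2r}^2 .
\]
Since $\norm{A_0}_r$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$, and use the notation of the two lemmas with $f=\theta(t)$. The resolvent is an average of the heat flow: $w_s=\int_0^\infty e^{-\sigma}F_{s\sigma}\,d\sigma$, as one sees by comparing symbols. Also $\int_0^\infty\abs{\nabla F_{s\sigma}}^2\,ds=A_0/\sigma$. So at every point $x$, the triangle inequality in $L^2(ds)$ gives
\[
\Big(\int_0^\infty\abs{\nabla w_s}^2\,ds\Big)^{1/2}\le\int_0^\infty e^{-\sigma}\sqrt{A_0/\sigma}\,d\sigma=\sqrt{\pi A_0}.
\]
By Lemma~\ref{lem:identity}, H\"older's inequality, and Lemma~\ref{lem:square} with $r=p'$,
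\begin{equation}\label{eq:final}
\Big|\frac{d}{dt}\calV\big(\theta(t)\big)\Big|\le\pi\int\abs{\Su}\,A_0\,dx\le\pi p'\,\norm{\Su}_p\,\norm{\theta(t)}_{2p'}^2 .
\end{equation}
Finally $\norm{\theta(t)}_{2p'}^2=\norm{\theta_0}_{2p'}^2\le\norm{\theta_0}_\infty\norm{\theta_0}_{p'}$. This proves a). Integration in time gives c), and hence b).
\end{proof}

\section{Discussion and corollaries}\label{sec:discussion}

\subsection{Relation to earlier proofs}

The theorem of Seeger, Smart and Street~\cite{sss} underlies both the original proof~\cite{leger} and the extensions of Huysmans and Said~\cite{hs}. Had\v zi\'c, Seeger, Smart and Street~\cite{hsss} estimate the same singular integral form by the $T(1)$ theorem and Littlewood--Paley theory, and reach velocity gradients in the Hardy space. Meyer and Seis~\cite{ms} treat logarithmic Besov norms by a dyadic decomposition of $u$ and $\theta$, with square function and maximal estimates.

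Bru\'e, Colombo, De Philippis and Johansson~\cite{bcdj} study the related seminorm $\int_0^1\norm{e^{\eps\Delta}\theta-\theta}_2^2\,d\eps/\eps$. Their bound already involves only the strain, and it already passes through the integral $\int\abs{\Su}A_0\,dx$ of~\eqref{eq:final}. Our proof is simpler on both sides of that integral.

To reach it, they use the commutator identity of Ambrosio and Trevisan~\cite{at}. This couples the heat flow at two different times, which are then decoupled by Hilbert's inequality. With the resolvent, the equation $\theta=w_s-s\Delta w_s$ gives an exact formula for $\calV$ itself, with a single parameter.

To bound the integral, they cite the square function theorem. Here it is replaced by the computation of $M'$. This suffices because the two factors of $\theta$ can share the integrability equally, so that only exponents $2p'\ge2$ occur.

\subsection{Sources of the ideas}

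The integral formula for the logarithm and the representation of the resolvent by the heat flow are standard. The integration by parts in Lemma~\ref{lem:identity} is the usual stress-energy identity. It appears in~\cite{at,bcdj}, and in the study of Coulomb and Riesz energies along a transport~\cite{rs}. In that setting, Hess-Childs, Rosenzweig and Serfaty~\cite{hrs} also write the kernel as a superposition over scales before estimating commutators.

The inequality of Lemma~\ref{lem:square} is classical: it is the Littlewood--Paley--Stein inequality for exponents at least~$2$. See Stein~\cite{stein}, and P.-A.~Meyer~\cite{meyer} for the martingale approach. Inequality~\eqref{eq:convex} has the form of the Garsia--Neveu lemma for increasing processes~\cite{garsia,neveu}, and our proof can be viewed as a deterministic counterpart of that lemma. We have not seen the monotonicity of $M$ written down, but we claim no novelty for the inequality it proves.

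\subsection{Rough data}\label{sec:rough}

If $f\in L^1\cap L^\infty$, then $\hat f$ is bounded, so $\calV(f)$ is well defined in $(-\infty,+\infty]$.

\begin{prop}
Parts b) and c) of Theorem~\ref{thm:main} hold for all $\theta_0\in L^1\cap L^\infty$ with $\calV(\theta_0)<\infty$.
\end{prop}

\begin{proof}
Mollify $\theta_0$ and then cut it off. This gives $\theta_0^n\in C_c^\infty$ such that
\[
\norm{\theta_0^n}_\infty\le\norm{\theta_0}_\infty,\qquad
\norm{\theta_0^n-\theta_0}_1\to0,\qquad
\calV(\theta_0^n)\to\calV(\theta_0).
\]
Indeed, $\calV$ converges under mollification by dominated convergence, and under the cutoff because it is continuous on $L^1\cap H^1$.

The corresponding solutions satisfy $\norm{\theta^n(t)-\theta(t)}_1=\norm{\theta_0^n-\theta_0}_1\to0$, so their Fourier transforms converge uniformly. Using this on $\abs{\xi}\le1$ and Fatou's lemma on $\abs{\xi}>1$, we get $\calV(\theta(t))\le\liminf_n\calV(\theta^n(t))$. Since also $\norm{\theta_0^n}_{p'}\to\norm{\theta_0}_{p'}$, part c) passes to the limit, and b) follows.
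\end{proof}

The velocity may be rough as well. Suppose that $u\in L^1(0,T;W^{1,p})$ is divergence-free, and mollify $u$ along with $\theta_0$. By the stability theorem of DiPerna and Lions~\cite[Sect.~II]{dl}, the approximate solutions converge in $L^1$, at each time, to the renormalized solution of~\eqref{eq:transport}. The rest of the argument is unchanged.

\subsection{The mixing scale}

L\'eger's passage from $\calV$ to negative Sobolev norms now yields a rate that does not depend on the dimension. We write $\norm{f}_{\dot H^{-\gamma}}^2=\int\abs{\xi}^{-2\gamma}\abs{\hat f}^2\,d\xi$.

\begin{prop}
Let $\gamma>0$ and $1<p\le\infty$, and normalize $\norm{\theta_0}_2=1$. Then
\[
\norm{\theta(t)}_{\dot H^{-\gamma}}\ge
\exp\Big(-\gamma\,\calV(\theta_0)-\gamma\,\pi p'\,\norm{\theta_0}_{2p'}^2\int_0^t\norm{\Su(t')}_p\,dt'\Big).
\]
\end{prop}

\begin{proof}
As in~\cite{leger}, Jensen's inequality for the probability measure $\abs{\hat\theta(t,\xi)}^2\,d\xi$ gives $\norm{\theta(t)}_{\dot H^{-\gamma}}^2\ge e^{-2\gamma\calV(\theta(t))}$. Now integrate part a) of Theorem~\ref{thm:main} in time.
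\end{proof}

\subsection{The endpoints}

For $p=\infty$, Lemma~\ref{lem:identity} alone is enough. Plancherel's theorem gives $\int_0^\infty\norm{\nabla w_s}_2^2\,ds=\norm{\theta_0}_2^2$, and hence
\[
\Big|\frac{d}{dt}\calV\big(\theta(t)\big)\Big|\le\norm{\theta_0}_2^2\,\norm{\Su(t)}_\infty .
\]
As $p\downarrow1$, the constant $\pi p'$ blows up. Some loss is to be expected there, since the corresponding singular integral estimate fails in $L^1$~\cite[Sect.~6]{hsss}.

\end{document}
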